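# A short proof of the exact bound on triangles in $F_k$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The friendship graph $F_k$ consists of $k$ triangles sharing one vertex. Zhu, Chen, Gerbner, Győri and Hama Karim determined the maximum number of triangles in an $n$-vertex $F_k$-free graph, and the unique extremal graph, for $k\ge3$ and $n\ge4k^3$. We give a short proof of their theorem in the same range, including uniqueness. The only result used without proof is the Tutte–Berge formula.

## 1. Introduction

Write $|G|$, $e(G)$ and $t(G)$ for the numbers of vertices, edges and triangles of a graph $G$. Fix $k\ge3$ and put $d=k-1$. When $k$ is even, write $d=2m+1$, so that $m=k/2-1\ge1$.

Define a graph $H$ as follows.

* If $k$ is odd, $H=2K_k$.
* If $k$ is even, take two disjoint copies of $K_d$ and add a matching of $m$ edges between them. Then add a new vertex adjacent to all but one of the $2m+2$ unmatched vertices. This is the graph $H_k$ of [8].

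Put $f=e(H)$. Then

$$
\begin{array}{lll}
f=k(k-1), & t(H)=2\binom k3 & (k\text{ odd}),\\[1mm]
f=d^2+m=k\left(k-\tfrac32\right),\quad & t(H)=2\binom d3+m^2\quad & (k\text{ even}).
\end{array}
$$

Let $G^*$ be obtained by joining $H$ completely to an independent set of $n-|H|$ vertices.

**Theorem** (Zhu, Chen, Gerbner, Győri and Hama Karim [8]). *Let $k\ge3$ and $n\ge4k^3$. The maximum number of triangles in an $n$-vertex $F_k$-free graph is*

$$
t(G^*)=\begin{cases}(n-2k)k(k-1)+2\binom k3,&k\text{ odd},\\[1mm]
(n-2k+1)k\left(k-\frac32\right)+2\binom{k-1}3+\left(\frac k2-1\right)^2,&k\text{ even},\end{cases}
$$

*and $G^*$ is the unique extremal graph.*

A graph is $F_k$-free exactly when every *link* $L_v=G[N(v)]$ has matching number at most $d$. In $G^*$, the link of a vertex outside $H$ is $H$, which has matching number at most $d$. For $v\in V(H)$, every edge of $L_v$ meets $N_H(v)$, a set of size at most $d$. So $G^*$ is $F_k$-free, and it remains to prove the upper bound and uniqueness.

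**Previous work.** Alon and Shikhelman [2] proved the upper bound $(9k-15)(k+1)n$. Chung and Frankl [5] solved the corresponding problem for 3-uniform hypergraphs. The proof in [8] deduces the odd case from their theorem. For even $k$, it uses their weight function, based on three codegree classes, and their theorem on triangles in almost regular graphs. It continues with a symmetrization and a long case analysis, with different weight transfers in the subcases and extra arguments for $k=4$ and $k=6$. The theorem has since been applied in [4]. I know of no other proof.

**What is new.** The contribution is the proof, which is simpler in three ways.

1. One local estimate serves both parities, and no theorem of [5] is needed.
2. There are only two kinds of edges, defined from the Tutte–Berge sets of the links, and a single transfer formula fixed in advance. No symmetrization is needed, and no value of $k$ is exceptional.
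3. The extremal property of $H$ for even $k$ gets a short direct proof (Lemma 2).

The general plan is due to Chung and Frankl: distribute the triangles among the vertices, bound each share by the Tutte–Berge formula, and study a vertex with an extremal link. The language of losses and the list of three extremal link types for even $k$ appear in [8].

## 2. Two lemmas

Let $M(c)=\min\{\binom c2,\lfloor dc/2\rfloor\}$. This bounds the number of edges in a $c$-vertex graph of maximum degree at most $d$. The first lemma is the standard calculation behind the Abbott–Hanson–Sauer theorem [1]; see also [6].

**Lemma 1.** *Let $s\ge0$ and $c_1\ge\dots\ge c_r\ge2$ be integers with $s+\sum\lfloor c_i/2\rfloor\le d$. Then $ds+\sum M(c_i)\le f$. Equality requires one of the following:*

* *$k$ is odd, $s=0$ and $(c_i)=(k,k)$;*
* *$k$ is even, $s\le m$ and $(c_i)=(2d+1-2s)$;*
* *$k$ is even, $s=0$ and $(c_i)=(d+2,d)$.*

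*Proof.* For odd $k$ and $c\ge2$, we have $M(c)\le k\lfloor c/2\rfloor$, with equality only at $c=k$. So the sum is at most $kd-s=f-s$, and the claim follows.

Let $k$ be even. For $2\le c\le k$, we have $M(c)\le d\lfloor c/2\rfloor$, with equality only for $c\in\{d,k\}$. For $c>k$, the difference $M(c)-d\lfloor c/2\rfloor$ is $m$ if $c$ is odd and $0$ otherwise. At most one $c_i$ is $k$ or more, so the sum is at most $d^2+m=f$. Equality requires that $s+\sum\lfloor c_i/2\rfloor=d$, that $c_1\ge d+2$ is odd, and that every other $c_i$ equals $d$. This leaves the two listed cases. ∎

For even $k$, call a graph *almost regular* if one vertex has degree $d-1$ and all others have degree $d$. The graph $H$ is an example.

**Lemma 2.** *Let $k$ be even, and let $W$ be an almost regular graph on $2d+1$ vertices. If $t(W)\ge t(H)$, then $W\cong H$.*

*Proof.* Let $z$ be the vertex of degree $d-1$, and let $J$ be the complement of $W$. In $J$, the vertex $z$ has degree $d+1$ and all others have degree $d$. As in [8], we begin with Goodman's identity [7], which follows by counting the triples that span one or two edges:

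$$t(W)+t(J)=\binom{2d+1}3-\frac12\sum_v\deg_W(v)\deg_J(v).$$

The right side is the same for $W$ and $H$. The complement of $H$ has $m(m+1)-m=m^2$ triangles, so $t(J)\le m^2$.

We now work in $J$. For $v\ne z$, let $b_v$ be the number of triangles at $v$. Let $\varepsilon_v=0$ if $v$ is adjacent to $z$, and $\varepsilon_v=1$ otherwise. Summing over these $4m+2$ vertices gives

$$\sum_{v\ne z}(b_v+\varepsilon_v)\le3m^2+2m<m(4m+2).$$

Hence for some $v\ne z$, the numbers $b=b_v$ and $\varepsilon=\varepsilon_v$ satisfy $b+\varepsilon\le m-1$. Put $B=N_J(v)$ and $A=V(J)\setminus B$. Then $|B|=d$, $|A|=d+1$, and $B$ spans $b$ edges. Comparing the degree sums of $A$ and $B$ shows that $A$ spans $a=m+b+\varepsilon$ edges.

The ends of an edge in $A$ have degree sum at most $a+1$ within $A$. They therefore have at least $2d-(a+1)-|B|=2m-a$ common neighbours in $B$. This bound increases by one if the edge contains $z$. If $\varepsilon=1$, there is such an edge, since $z\in A$ and $\deg_J(z)>|B|$. Similarly, the ends of an edge in $B$ have at least $2m-1-b$ common neighbours in $A$. Thus

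$$
m^2\ge t(J)\ge a(2m-a)+\varepsilon+b(2m-1-b)=m^2+b(2m-1-2b-2\varepsilon)\ge m^2+b.
$$

So $b=0$ and every estimate is tight. In particular, the edges in $A$ pairwise meet and form no triangle, so they form a star. Let $c$ be its centre. We have $c\ne z$, because if $z\in A$ then $z$ lies on just one of the $m+1\ge2$ edges of the star.

Therefore $B$ and $A\setminus\{c\}$ are $d$-cliques of $W$. In $W$, each of their vertices has exactly one neighbour outside its own clique, except $z$, which has none. So the edges between the cliques form a matching, and $c$ is adjacent to all unmatched vertices except $z$. Since $\deg_W(c)=d$, the matching has $m$ edges. Hence $W\cong H$. ∎

## 3. Weights

Let $G$ be $F_k$-free. By the Tutte–Berge formula [3], we can fix for each vertex $v$ a set $X_v\subseteq N(v)$ with

$$|X_v|+\sum_C\lfloor|C|/2\rfloor\le d,\tag{1}$$

where $C$ runs over the components of $L_v-X_v$.

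Call an edge $uv$ **heavy** if $u\in X_v$ and $v\in X_u$, and **light** otherwise. A triangle is *light* if all its edges are light. Let $h(v)$ be the number of heavy edges at $v$, so $h(v)\le|X_v|\le d$. Two facts follow from (1).

**(A)** If $u\in N(v)\setminus X_v$, then $uv$ lies in at most $2d-|X_v|$ triangles. Indeed, the third vertex lies in $X_v$ or in the component of $u$, and this component has at most $2(d-|X_v|)$ other vertices.

**(B)** Deleting the heavy neighbours of $v$ from $L_v$ leaves a graph with matching number at most $d-h(v)$. In particular, if $h(v)=d$, then every triangle at $v$ contains a heavy edge at $v$.

### The rule

A light triangle gives weight $\frac13$ to each of its vertices. A triangle with exactly one heavy edge gives weight $1$ to the vertex opposite that edge. The remaining triangles will be counted separately.

For a light edge $uv$, let $\tau(uv)$ be the number of light triangles containing it. Let $a(u,v)$ be the number of triangles $uvx$ whose only heavy edge is $vx$. The weight that $u$ gets from triangles containing $uv$ is

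$$\ell(u,v)=a(u,v)+\tfrac13\tau(uv).$$

We have $a(u,v)\le h(v)\le d$. If $\tau(uv)>0$, then $h(v)\le d-1$ by (B).

Now, along every light edge $uv$ and in both directions, let $u$ send to $v$ the amount

$$
p(u,v)=\begin{cases}\frac12\max\{0,\ \ell(u,v)-d+\frac23\},&\tau(uv)>0,\\ 0,&\tau(uv)=0.\end{cases}\tag{2}
$$

Let $\varphi(u)$ be the resulting weight of $u$. Then $\sum_u\varphi(u)$ is the number of triangles with at most one heavy edge. By (B), $\varphi(u)=0$ if $h(u)=d$.

The next lemma shows that the receiver can afford the transfer.

**Lemma 3.** *Let $u\in N(v)\setminus X_v$.*

(i) *We have $\ell(u,v)\le\frac13(2d+a(u,v))$. If $p(v,u)>0$, then $\ell(u,v)+p(v,u)\le\frac23d$.*

(ii) *If $\tau(uv)>0$, then $\ell(u,v)\le d-\frac23$ and $p(u,v)=0$, except in the following case: $\ell(u,v)=d-\frac13$, $p(u,v)=\frac16$, and $u$ lies on two light edges of a three-vertex component of $L_v-X_v$.*

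*Proof.* Write $a=a(u,v)$, $a'=a(v,u)$ and $\tau=\tau(uv)$. By (A), $a+a'+\tau\le2d-|X_v|$. Since $a\le h(v)\le|X_v|$, we get

$$2a+a'+\tau\le2d.\tag{3}$$

This gives the first bound in (i). If $p(v,u)>0$, then

$$\ell(u,v)+p(v,u)=\tfrac12(2a+a'+\tau)-\tfrac d2+\tfrac13\le\tfrac d2+\tfrac13\le\tfrac23d.$$

For (ii), suppose that $\tau>0$ and $\ell(u,v)>d-\frac23$. Then (3) forces $a=d-1$ and $\tau=2$, which give the stated values. Equality holds in (3), so $|X_v|=h(v)=d-1$. The two light triangles on $uv$ therefore avoid $X_v$, and their third vertices lie in the component of $u$. By (1), this component has at most three vertices. ∎

### The local estimate

Call $u$ **good** if $h(u)=0$ and $L_u$ has exactly $f$ edges, all heavy. Let $b(u)$ be the number of triangles $uvx$ whose only heavy edge is $vx$.

**Lemma 4.** *For every vertex $u$:*

(i) *$\varphi(u)\le f-d\,h(u)$.*

(ii) *If $h(u)=0$ and $u$ is not good, then $\varphi(u)\le f-\frac12$.*

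(iii) *If $h(u)\ge1$ and $k\ge4$, then $\varphi(u)\le\frac23d\,(d-h(u))+\frac23b(u)$.*

*Proof.* Let $X'$ be the set of light neighbours of $u$ in $X_u$, so $|X'|=|X_u|-h(u)$. For $v\in X'$, put

$$\alpha(v)=\ell(u,v)+p(v,u)-p(u,v).$$

For a component $C$ of $L_u-X_u$ with $b_C$ heavy edges and $q_C$ light edges, put

$$\alpha(C)=b_C+\tfrac13q_C+\sum_{v\in C}\bigl(p(v,u)-p(u,v)\bigr).$$

All edges from $u$ to $C$ are light, so $b_C+\frac13q_C$ is the weight that $u$ gets from the triangles it forms with edges of $C$. Every other triangle that gives weight to $u$ meets $X'$. Hence

$$\varphi(u)\le\sum_{v\in X'}\alpha(v)+\sum_C\alpha(C).\tag{4}$$

If $v\in X'$, then $u\notin X_v$ because $uv$ is light. Lemma 3 gives

$$\alpha(v)\le\tfrac13(2d+a(u,v))\le d,\qquad\text{and}\qquad\alpha(v)\le d-\tfrac12\ \text{ if }\tau(uv)>0.\tag{5}$$

Next apply Lemma 3(ii) with $u$ and $v$ exchanged. It shows that $u$ receives no transfer from $C$ unless $|C|=3$. In that case, $u$ receives at most $\frac16$ from each vertex on two light edges of $C$, and nothing from the others. There are at most $q_C$ such vertices. So in all cases

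$$\alpha(C)\le b_C+\tfrac12q_C=e(C)-\tfrac12q_C.\tag{6}$$

We claim that

$$\alpha(C)\le M(|C|),\qquad\text{and}\qquad\alpha(C)\le M(|C|)-\tfrac12\ \text{ if }q_C>0.\tag{7}$$

If $C$ has maximum degree at most $d$, this follows from (6). Otherwise, let $v$ have degree greater than $d$ in $C$. Then $v$ lies on a light edge of $C$, so $h(v)\le d-1$ by (B), and hence $v$ lies on two light edges of $C$. Thus at least three vertices $x\in C$ have $\tau(ux)>0$. By (2), the quantity $\ell(u,x)-2p(u,x)$ is at most $d-\frac23$ for such vertices, and at most $d$ for all others. Since $|C|\ge d+2\ge4$, the vertex $u$ receives no transfer from $C$. Therefore

$$\alpha(C)\le\frac12\sum_{x\in C}\bigl(\ell(u,x)-2p(u,x)\bigr)\le\frac{d|C|}2-1\le M(|C|)-\frac12,$$

which proves (7).

Part (i) now follows from (4), (5), (7) and Lemma 1.

For (ii), suppose $h(u)=0$. If $L_u$ has a light edge, then that edge forms a light triangle with $u$, and (5) or (7) saves $\frac12$. If not, $\varphi(u)=e(L_u)$ is an integer, and it equals $f$ only when $u$ is good.

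For (iii), we check that $\alpha(C)\le\frac23d\lfloor|C|/2\rfloor+\frac23b_C$. If $|C|=3$, this follows from (6), which gives $\alpha(C)\le\frac32+\frac12b_C$, and from $d\ge3$. Otherwise $\alpha(C)\le\frac13e(C)+\frac23b_C$. Since $h(u)\ge1$, (1) gives $|C|<2d$, so $e(C)\le|C|\lfloor|C|/2\rfloor\le2d\lfloor|C|/2\rfloor$, as required. Finally, $\sum_{v\in X'}a(u,v)+2\sum_Cb_C\le2b(u)$. So (iii) follows from (4), (5) and (1). ∎

## 4. Proof of the theorem

Let $G$ be an $F_k$-free graph on $n\ge4k^3$ vertices with

$$t(G)\ge t(G^*)=fn-f|H|+t(H).$$

We show that $G\cong G^*$.

### Losses

Let $W$ be any induced subgraph of $G$ whose edges are all heavy. Put $j(v)=\deg_W(v)$ for $v\in W$, and $j(v)=0$ otherwise. A triangle that has at least two heavy edges and does not lie in $W$ contains two adjacent heavy edges that are not both in $W$. The number of such pairs is $\sum_v\bigl(\binom{h(v)}2-\binom{j(v)}2\bigr)$. Hence

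$$t(G)\le fn+t(W)-\sum_v\lambda(v),\qquad\text{where}\quad\lambda(v)=f-\varphi(v)-\binom{h(v)}2+\binom{j(v)}2.\tag{8}$$

Call $\lambda(v)$ the *loss* of $v$. If $j(v)=d$, then $\varphi(v)=0$ and $\lambda(v)=f$.

For $v\notin W$, Lemma 4(i) gives $\lambda(v)\ge d\,h(v)-\binom{h(v)}2$. Together with $h(v)\le d$ and Lemma 4(ii), this yields, for $v\notin W$,

$$\lambda(v)\ge\tfrac k2h(v)\ge0,\qquad\lambda(v)\ge d\ \text{ if }h(v)\ge1,\qquad\lambda(v)\ge\tfrac12\ \text{ unless $v$ is good}.\tag{9}$$

### Choosing $W$

First take $W$ empty. If no vertex were good, (8) and (9) would give $t(G)\le fn-n/2\le fn-2k^3<t(G^*)$, since $f|H|<2k^3$. So there is a good vertex $u$.

From now on, let $W$ be $L_u$ with its isolated vertices removed, and let $X=X_u$. All edges of $W$ are heavy, so its maximum degree is at most $d$. Summing over the components of $L_u-X$, we have

$$f=e(W)\le\sum_{x\in X}j(x)+\sum_Ce(C)\le d|X|+\sum_CM(|C|)\le f.$$

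So $X$ is independent, its vertices have degree $d$ in $W$, each component has $M(|C|)$ edges, and equality holds in Lemma 1.

For odd $k$, this gives $W=2K_k$. For even $k$, the graph $W-X$ has an almost regular component $C$. Let $z$ be its vertex of degree $d-1$ in $C$. There are three types:

* **Type I:** $W=C$ and $|C|=2d+1$.
* **Type II:** $W=C\cup K_d$ and $|C|=d+2$.
* **Type III:** $1\le|X|\le m$, $|C|=2d+1-2|X|$, and all other components of $W-X$ are single vertices.

### Types II and III are impossible

Let $e_1$ and $e_2$ count the heavy edges with exactly one end and exactly two ends outside $W$, respectively. By (9), the total loss outside $W$ is at least $\frac k2(e_1+2e_2)$.

Let $v\in W$, and write $h=h(v)$ and $j=j(v)$, so that $h\ge j\ge1$. Since $\binom h2-\binom j2\le d(h-j)$, Lemma 4(i) gives $\lambda(v)\ge dj$. All light neighbours of $v$ lie outside $W$, so $b(v)\le e_2$. As $f=d^2+m$, Lemma 4(iii) gives

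$$\lambda(v)\ge dj+m+\frac{d(d-j)}3-\frac{d(h-j)+2e_2}3.\tag{10}$$

When $j=d$, the last term may be omitted, because $\lambda(v)=f$.

Take a set $S\subseteq V(W)$ containing at most $k$ vertices with $j(v)<d$. Use (10) on $S$, omitting the last term when $j=d$, and use $\lambda(v)\ge dj(v)$ on the rest of $W$. The subtracted terms total at most $(de_1+2ke_2)/3$, which is covered by the loss outside $W$. Since $\sum_vj(v)=2f$, we obtain

$$\sum_v\lambda(v)\ge2df+\sigma,\qquad\text{where}\quad\sigma=m|S|+\frac d3\sum_{v\in S}(d-j(v)).$$

By (8) and $t(G)\ge t(G^*)$, it follows that

$$\sigma\le f+t(W)-t(H).\tag{11}$$

We contradict this in both types, using $f=4m^2+5m+1$.

*Type II.* Take $S=V(W)$. It has $k$ vertices of degree $d$ and $k$ of degree $d-1$, so

$$\sigma=2km+\tfrac13kd=\tfrac13(16m^2+18m+2).$$

The complement of $C$ has $m+2$ edges, with exactly one adjacent pair. Therefore

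$$t(C)=\binom{d+2}3-(m+2)d+1=\binom d3+2m^2-m.$$

The right side of (11) is thus $5m^2+4m+1$. But $\sigma$ exceeds this by $(m^2+6m-1)/3>0$.

*Type III.* There is at most one edge between $X$ and $C$, since $C$ is almost regular. As $X$ is independent, every triangle of $W$ lies in $C$. Hence

$$t(W)<\frac{2d-1}3\binom d2=2\binom d3+2m^2+m,$$

so the right side of (11) is less than $5m^2+6m+1$.

Any vertex of $X$ has at least $d-1=2m$ neighbours in $W$ outside $C\cup X$. Each of these has degree at most $|X|\le m$ in $W$. Let $S$ consist of $C$, $X$ and $2m$ such neighbours. At most $2m+1<k$ vertices of $S$ have $j(v)<d$, and $|S|=2d+1-|X|+2m\ge5m+3$. Thus

$$\sigma\ge m(5m+3)+\tfrac d3\cdot2m(m+1)\ge5m^2+7m\ge5m^2+6m+1,$$

again contradicting (11).

### Odd $k$ and Type I

Now $|W|=|H|$.

**Claim.** *We have $\sum_v\lambda(v)\ge f|W|$, with equality only if every vertex outside $W$ is good.*

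*Proof.* If every vertex of $W$ has loss $f$, the claim follows from (9). This covers odd $k$.

In Type I, every vertex of $W$ other than $z$ has loss $f$. If $h(z)=d$, then $\lambda(z)=f-(d-1)$. In this case $z$ has a heavy neighbour outside $W$, whose loss is at least $d$, so the inequality is strict.

Suppose then that $h(z)=d-1$, so that $\lambda(z)=f-\varphi(z)$. Let $Q$ be the graph formed by the edges of $L_z$ with both ends outside $W$. If there are no such edges, then $\varphi(z)=0$ and we are done. Otherwise $Q$ is a star or a triangle, by (B).

Suppose that $Q$ has $b$ heavy edges and $q$ light edges, and that its light edges cover $r$ vertices. Then $r\ge q$. Only these $r$ vertices can send weight to $z$. For each such vertex $x$, (2) and $a(x,z)\le d-1$ give $p(x,z)\le(\tau(xz)-1)/6$. Therefore

$$\varphi(z)\le b+\frac q3+\frac{2q-r}6\le b+\frac q2.$$

No vertex of $Q$ is good, because its link contains a light edge at $z$. Choose one end of each edge of $Q$ so that the chosen vertices are distinct. By (9), their losses total at least $db+q/2\ge\varphi(z)$. This proves the inequality.

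Equality would require $b=0$ and $r=q$, so $Q$ would be a triangle. It would also require $a(x,z)=d-1$ for each $x\in Q$, so each such $x$ would be adjacent to all of $N_W(z)$. Any $z'\in N_W(z)$ would then form a triangle with two vertices outside $W$. This contradicts (B), since $z'$ has $d$ heavy neighbours in $W$. So the inequality is strict here too. ∎

The Claim and (8) give

$$fn-f|H|+t(H)\le t(G)\le fn-f|H|+t(W).$$

Thus $W\cong H$: this is already known for odd $k$, and follows from Lemma 2 for even $k$. Equality therefore holds in the Claim, so every vertex outside $W$ is good.

It follows that the only heavy edges of $G$ are the $f$ edges of $W$. The link of each vertex outside $W$ has exactly these edges, so each such vertex is adjacent to all of $W$. No two of these vertices are adjacent, since their links would then have further edges. Hence $G\cong G^*$. ∎
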